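\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal $L^q$-regularity via the maximum principle]{A maximum principle proof of the optimal $L^q$-regularity for viscous Hamilton-Jacobi equations with at most quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of A.~Goffi's maximal $L^q$-regularity theorems for the Dirichlet problem for viscous Hamilton-Jacobi equations with gradient growth $\gamma\leq2$. The source term is split into a small part and a bounded part, and the latter is switched on in finitely many steps. Each step is controlled by the maximum principle and an interpolation inequality, as in a classical argument of Amann and Crandall. One proposition covers subquadratic and quadratic growth, both above and at the end-point $q=d(\gamma-1)/\gamma$. It requires neither convexity nor coercivity of the Hamiltonian, and it includes the case $\gamma=2$, $q=d/2$.
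\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This note concerns a priori bounds in $W^{2,q}$ for strong solutions of
\begin{equation}\label{hj}
\begin{cases}
-\Delta u+\lambda u+H(x,Du)=f(x) & \text{in $\Omega$},\\
u=0 & \text{on $\partial\Omega$},
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain of class $C^2$, $\lambda\geq0$ and $f\in L^q(\Omega)$. Our only hypothesis on the Hamiltonian is that, for some $C_H>0$ and $1<\gamma\leq2$,
\begin{equation}\label{H}\tag{H}
|H(x,p)|\leq C_H(|p|^\gamma+1)\qquad\text{for all }x\in\Omega,\ p\in\R^d.
\end{equation}
We write $\gamma'=\gamma/(\gamma-1)$. P.-L. Lions \cite{Lions} conjectured that for equations of this type a bound on $f$ in $L^q$, with $q>d/\gamma'$, controls both $D^2u$ and $|Du|^\gamma$ in $L^q$. For $q\geq d/\gamma'$, $q>1$, the linear theory and the Sobolev embedding give
\[
\|Du\|_{L^{q\gamma}(\Omega)}\lesssim\|Du\|_{L^{q\gamma}(\Omega)}^\gamma+\|f\|_{L^q(\Omega)}+1 .
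\]
Since $\gamma>1$, an inequality of this kind is of use only for small data. The whole problem is to reach large ones.

Cirant and Goffi \cite{CGell} proved the conjecture on the torus, for $q>2$, by an integral Bernstein method, later carried over to Neumann problems in \cite{CGL}. Interior estimates were obtained by blow-up and Liouville theorems in \cite{CV,CKWZ}, and through Harnack's inequality in \cite{Gfully}. The end-point $q=d/\gamma'$ is studied in \cite{CGL} and, for $\gamma>2$ on the torus, in \cite{Kong}. See \cite{Gsurvey} for a recent account.

The Dirichlet problem \eqref{hj} was treated by Goffi \cite{G}, for convex and coercive $H$ and $\gamma\geq1+2/d$. Following the parabolic paper \cite{CGpar}, he proves Sobolev estimates for an adjoint Fokker-Planck equation, deduces integral bounds on $u$ by duality, and concludes by interpolation. The end-point requires a further stability estimate, while $\gamma=2$ requires the H\"older estimates of \cite{LU}. For $\gamma<2$ the integral bounds can also be drawn from the test function method of Grenon, Murat and Porretta \cite{GMP}.

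Here we prove both main theorems of \cite{G} without any of these tools. We use four textbook facts: the linear $W^{2,p}$ theory, the weak maximum principle, one Gagliardo-Nirenberg inequality and Schauder's fixed point theorem.

The closest earlier argument is that of Amann and Crandall \cite{AC}, see also Tomi \cite{Tomi}. For bounded data, they embed the equation in a one-parameter family and compare nearby members by the maximum principle and interpolation. Step 3 of our proof is their argument. Its extensions to unbounded data \cite{MPS} rest on the Aleksandrov-Bakel'man-Pucci estimate and need $f\in L^d$, as pointed out in \cite{G}. What we add is a different family, in which only the \emph{bounded} part of the datum moves. The unbounded part is small and is the same for all members, so it cancels when two of them are compared. The decomposition of $f$ into a bounded and a small part already appears in \cite{GMP,CGpar,G}.

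\textit{Plan of the paper}. Section \ref{mainres} contains the statements and Section \ref{proofs} the proofs. In Section \ref{further} we show by examples that the dependence of the constants cannot be weakened in two respects. The classical results we use are stated in Appendix \ref{app}.

\section{Main results}\label{mainres}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $X^p=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$. A strong solution is a function $u\in X^q$ satisfying the equation in \eqref{hj} a.e. We begin with exponents above the threshold.

\begin{thm}\label{main}
Assume \eqref{H} with $1<\gamma\leq2$, and let $\lambda\geq0$ and $\max\{1,d/\gamma'\}<q<\infty$. Let $u\in X^q$ be a strong solution to \eqref{hj}. Suppose that $\|f\|_q\leq K$ and, if $\lambda=0$, also that $\|u\|_q\leq K$. Then
\[
\|u\|_{W^{2,q}(\Omega)}+\||Du|^\gamma\|_q\leq M_1,
\]
where $M_1$ depends only on $d,q,\gamma,C_H,\Omega,\lambda$ and $K$.
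\end{thm}

A set $\mathcal F\subset L^q(\Omega)$ is equi-integrable in $L^q$ if $\sup_{f\in\mathcal F}\int_E|f|^q\,dx\to0$ as $|E|\to0$. In particular, a single function forms such a set. The end-point result reads as follows.

\begin{thm}\label{main2}
Assume \eqref{H} with $1<\gamma\leq2$, and let $\lambda\geq 0$ and $q=d/\gamma'>1$. Let $\mathcal F$ be bounded and equi-integrable in $L^q(\Omega)$, and let $u\in X^q$ be a strong solution to \eqref{hj} with $f\in\mathcal F$. Then
\[
\|u\|_{W^{2,q}(\Omega)}+\||Du|^\gamma\|_q\leq M_2,
\]
where
\begin{itemize}
\item[(i)] if $\lambda>0$, $M_2$ depends only on $d,\gamma,C_H,\Omega,\lambda$ and $\mathcal F$;
\item[(ii)] if $\lambda=0$, $M_2$ depends only on $d,\gamma,C_H,\Omega,\mathcal F$ and an upper bound $K$ for $\|u\|_q$.
\end{itemize}
\end{thm}

\begin{rem}
These statements contain Theorems 2.1 and 2.2 of \cite{G}. Indeed, the two-sided growth condition assumed there implies \eqref{H}, and the restriction $1+2/d\leq\gamma\leq2$ forces $q>1$ in both theorems. In (ii), \cite{G} uses the equi-integrability of $u$ in $L^q$, which on a bounded domain implies a bound on $\|u\|_q$. Theorem \ref{main2} also covers $\gamma=2$, $q=d/2$, $d\geq3$, a case left open in \cite[Section 5]{G}.
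\end{rem}

\begin{rem}\label{domain}
The statements in \cite{G} list $|\Omega|$ among the parameters. The constants obtained there also contain the Calder\'on-Zygmund constant of $\Omega$, see \cite[Theorem A.1]{G}, and so do ours. This is unavoidable, see Remark \ref{exdomain}.
\end{rem}

\section{Proofs of the main results}\label{proofs}
\subsection{Preliminaries}
Let $L=L_\lambda=-\Delta+\lambda$, and let $L^{-1}$ be its inverse with zero boundary values (Theorem \ref{cz}). For $m\geq0$ let $T_m(z)=\max\{-m,\min\{z,m\}\}$, so that
\begin{equation}\label{T}
|T_m(z)|=\min\{m,|z|\},\qquad |T_m(z)-T_{m'}(z)|\leq|m-m'|.
\end{equation}
We use the maximum principle in the following form. Note that the bound does not involve $B$.

\begin{lemma}\label{mp}
Let $\lambda>0$, and let $w\in X^p$, $p>d$, satisfy $|Lw|\leq B|Dw|+\eta$ a.e., for some constants $B,\eta\geq0$. Then $\|w\|_\infty\leq\eta/\lambda$.
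\end{lemma}
\begin{proof}
Set $b=-B\,Dw/|Dw|$ where $Dw\neq0$, and $b=0$ elsewhere. Then $z=w-\eta/\lambda$ satisfies $Lz+b\cdot Dz=Lw-\eta-B|Dw|\leq0$ in $\Omega$ and $z\leq0$ on $\partial\Omega$. Theorem \ref{wmp} gives $z\leq0$. The same applies to $-w$.
\end{proof}

\subsection{The gradient estimate}
Fix exponents $q,r,s$ with
\begin{equation}\label{exp}
1<s\leq q<\infty,\qquad r=q\gamma,\qquad \frac1s\leq\frac1r+\frac1d .
\end{equation}
By Theorem \ref{cz} and the Sobolev embedding $W^{1,s}(\Omega)\hookrightarrow L^r(\Omega)$,
\begin{equation}\label{S}
\|Dv\|_r\leq C_1\|Lv\|_s\qquad\text{for all }v\in X^s,
\end{equation}
and the same $C_1$ serves for all $\lambda\in[0,1]$.

\begin{prop}\label{key}
Let $1<\gamma\leq2$, $\lambda>0$, and assume \eqref{exp}. There are $\eps,\delta>0$, depending only on $d,q,s,\gamma,\Omega,\lambda$, with the following property. If $u\in X^q$ satisfies
\begin{equation}\label{ineq}
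|Lu|\leq|Du|^\gamma+g+k\qquad\text{a.e. in }\Omega
\end{equation}
for a constant $k>0$ and a function $g\geq0$ with $\|g\|_s<\eps$, then
\[
\|Du\|_r\leq2^{2+k/\delta}.
\]
The same $\eps$ serves for all $\lambda\in(0,1]$.
\end{prop}

\begin{proof}
As $\gamma>1$, we can fix $\rho\in(0,1]$ with $C_1|\Omega|^{\frac1s-\frac1q}\rho^{\gamma}\leq\rho/2$. We set $\eps=\rho/(2C_1)$.

\smallskip
\noindent\emph{Step 1: we may assume that $Lu$ is bounded.}
The functions $u_n=L^{-1}T_n(Lu)$ converge to $u$ in $X^q$. By \eqref{S}, $Du_n\to Du$ in $L^r$, and hence $|Du_n|^\gamma\to|Du|^\gamma$ in $L^q$ and in $L^s$. Since $|Lu_n|\leq|Lu|$, the function $u_n$ satisfies \eqref{ineq} with $g$ replaced by
\[
g_n=g+\big||Du|^\gamma-|Du_n|^\gamma\big|,
\]
and $\|g_n\|_s<\eps$ for large $n$. The estimate for $u_n$ then gives the estimate for $u$. From now on, $h:=Lu\in L^\infty(\Omega)$.

\smallskip
\noindent\emph{Step 2: a family joining $u$ to a small function.}
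For $t\in[0,k]$ consider the problem
\begin{equation}\label{family}
Lv=T_{|Dv|^\gamma+g+t}(h)\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega ,
\end{equation}
where the height of the truncation depends on $x$. Its solutions in $C^1(\overline\Omega)$ are understood as the fixed points of
\[
\Phi_t:C^1(\overline\Omega)\to C^1(\overline\Omega),\qquad\Phi_t(v)=L^{-1}T_{|Dv|^\gamma+g+t}(h),
\]
and they belong to $X^p$ for all $1<p<\infty$. By \eqref{T}, the right-hand side of \eqref{family} is bounded by $\|h\|_\infty$ and depends continuously on $v$, as a map from $C^1(\overline\Omega)$ to $L^\infty(\Omega)$. Since $L^{-1}:L^\infty(\Omega)\to C^1(\overline\Omega)$ is compact, $\Phi_t$ is continuous and has relatively compact range. By Theorem \ref{schauder}, it has a fixed point $v_t$ for every $t$.

We make particular choices at the two ends. By \eqref{ineq}, the truncation is inactive when $t=k$ and $v=u$, so we take $v_k=u$. For $t=0$, if $\|Dv\|_r\leq\rho$, then \eqref{S}, \eqref{T} and H\"older's inequality give
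\[
\|D\Phi_0(v)\|_r\leq C_1\big\||Dv|^\gamma+g\big\|_s\leq C_1\big(|\Omega|^{\frac1s-\frac1q}\rho^\gamma+\eps\big)\leq\rho .
\]
Thus $\Phi_0$ maps the closed convex set $\{v\in C^1(\overline\Omega):\|Dv\|_r\leq\rho\}$ into itself, and we take $v_0$ in this set. With $y(t)=1+\|Dv_t\|_r$, we have
\[
y(0)\leq2,\qquad y(k)=1+\|Du\|_r .
\]

\smallskip
\noindent\emph{Step 3: $y$ at most doubles on short intervals.}
Let $t,\tau\in[0,k]$ with $|t-\tau|\leq1$, and let $w=v_t-v_\tau$. By \eqref{T},
\begin{equation}\label{diff}
|Lw|\leq\big||Dv_t|^\gamma-|Dv_\tau|^\gamma\big|+|t-\tau| ,
\end{equation}
where $g$ no longer appears. As $Dv_t$ and $Dv_\tau$ are bounded, the first term on the right is at most $B|Dw|$ for some finite $B$. Lemma \ref{mp} therefore gives
\[
\|w\|_\infty\leq|t-\tau|/\lambda .
\]
Below, $C$ and $C_2$ depend only on $d,q,\gamma,\Omega,\lambda$. Theorem \ref{cz}, \eqref{diff} and $\gamma\leq2$ give
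\[
\|w\|_{W^{2,q}(\Omega)}\leq C\big(\|Dv_t\|_r^\gamma+\|Dv_\tau\|_r^\gamma+1\big)\leq C\big(y(t)+y(\tau)\big)^2 .
\]
Since $r\leq2q$, H\"older's inequality and Theorem \ref{gn} now yield
\[
|y(t)-y(\tau)|^2\leq\|Dw\|_r^2\leq C\|w\|_\infty\|w\|_{W^{2,q}(\Omega)}\leq C_2|t-\tau|\big(y(t)+y(\tau)\big)^2 .
\]
Set $\delta=\min\{1,1/(9C_2)\}$. If $|t-\tau|\leq\delta$, we get $|y(t)-y(\tau)|\leq\frac13(y(t)+y(\tau))$, whence $y(t)\leq2y(\tau)$. Going from $0$ to $k$ in $\lceil k/\delta\rceil$ equal steps, we conclude that
\[
y(k)\leq2^{\lceil k/\delta\rceil}y(0)\leq2^{2+k/\delta}.\qedhere
\]
\end{proof}

\subsection{Maximal $L^q$-regularity}
\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $r=q\gamma$. Since $\frac1q-\frac1r=\frac1{q\gamma'}$, condition \eqref{exp} holds with $s=q$ in Theorem \ref{main2}, and with some $s\in(1,q)$ in Theorem \ref{main}. Fix such an $s$. For $m>0$ we have
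\[
\|(|f|-m)^+\|_s^s\leq\int_{\{|f|>m\}}|f|^s\,dx ,
\]
and the right-hand side tends to $0$ as $m\to\infty$, uniformly over the admissible $f$. In Theorem \ref{main} this is because it is at most $m^{s-q}K^q$. In Theorem \ref{main2} it follows from equi-integrability, since $|\{|f|>m\}|\leq m^{-q}\|f\|_q^q$.

Let $A=C_H^{1/(\gamma-1)}$. If $\lambda>0$, set $\mu=\lambda$ and let $\eps$ be given by Proposition \ref{key}. If $\lambda=0$, take the $\eps$ that serves for the whole interval $(0,1]$, and fix $\mu\in(0,1]$ with $A\mu|\Omega|^{\frac1s-\frac1q}K\leq\eps/2$. In both cases
\[
A(\mu-\lambda)\|u\|_s\leq\eps/2 .
\]
Then fix $m$ such that $A\|(|f|-m)^+\|_s<\eps/2$ for all admissible $f$. By \eqref{hj}, \eqref{H} and $AC_H=A^\gamma$, the function $U=Au$ satisfies
\[
|L_\mu U|\leq|DU|^\gamma+g+k,\qquad g=A(|f|-m)^++A(\mu-\lambda)|u|,\quad k=A(m+C_H),
\]
with $\|g\|_s<\eps$. Proposition \ref{key}, applied to $L_\mu$, bounds $\|Du\|_r$ in terms of the quantities listed in the statements. Finally, $\||Du|^\gamma\|_q=\|Du\|_r^\gamma$, and Theorem \ref{cz} gives
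\[
\|u\|_{W^{2,q}(\Omega)}\leq C\|L_\lambda u\|_q\leq C\big(C_H\|Du\|_r^\gamma+C_H|\Omega|^{\frac1q}+\|f\|_q\big).\qedhere
\]
\end{proof}

\section{Further remarks}\label{further}
The proofs above do not depend on this section.

\begin{rem}
As stated in \cite{G}, the constant $M_2$ cannot depend on $f$ only through $\|f\|_q$. To check this, we adapt the known example from the periodic case \cite{CGell,Kong}. Let $\Omega$ be the unit ball, $H(p)=|p|^\gamma$, $q=d/\gamma'>1$ and $c=(d-\gamma')^{1/(\gamma-1)}$. For $0<\eta<1$ define
\[
u_\eta(x)=-c\int_{|x|}^1\sigma\max\{\sigma,\eta\}^{-\gamma'}\,d\sigma .
\]
Then $Du_\eta=c\,x\max\{|x|,\eta\}^{-\gamma'}$ is Lipschitz. The function $-\Delta u_\eta+|Du_\eta|^\gamma$ vanishes for $|x|>\eta$ and is $O(\eta^{-\gamma'})$ for $|x|<\eta$, so it is bounded in $L^q$. Moreover $|u_\eta|\leq c|x|^{1-\gamma'}\in L^q(\Omega)$. Hence, for any fixed $\lambda\geq0$, both $u_\eta$ and the corresponding source $f_\eta$ are bounded in $L^q$. However,
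\[
\int_\Omega|Du_\eta|^{q\gamma}\,dx\geq c^{q\gamma}\int_{\{\eta<|x|<1\}}|x|^{-d}\,dx\to\infty\qquad\text{as }\eta\to0 .
\]
\end{rem}

\begin{rem}\label{exdomain}
The constant $M_1$ cannot depend on $\Omega$ only through its measure. Let $d=3$, $H(p)=|p|^2$, $q>3/2$, and consider the shells $\{\eta<|x|<R\}$ with $R^3=1+\eta^3$, which all have the same volume. The function
\[
\phi(x)=\tfrac16\big[R^2-|x|^2-\eta(R+\eta)(R/|x|-1)\big]
\]
solves $-\Delta\phi=1$ with zero boundary values, and $0\leq\phi\leq1$ for small $\eta$. Thus $u=-\log(1+\phi)$ solves \eqref{hj} with $f=\lambda u-(1+\phi)^{-1}$, and $u$, $f$ are uniformly bounded. On $\{\eta<|x|<2\eta\}$ we have $|Du|\gtrsim1/\eta$, so $\||Du|^2\|_q^q\gtrsim\eta^{3-2q}\to\infty$ as $\eta\to0$.
\end{rem}

\begin{rem}
The Laplacian enters the proofs only through Theorems \ref{cz} and \ref{wmp}. The results of \cite{GT} quoted for them also cover $-\mathrm{Tr}(a(x)D^2u)$, with $a$ symmetric, positive definite and continuous on $\overline\Omega$. Theorems \ref{main} and \ref{main2} therefore hold for these operators, with constants depending also on $a$. The duality method needs some control on the derivatives of $a$, see \cite[Remark 2.5]{G}. Interior estimates with continuous coefficients can be found in \cite{Gfully}.
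\end{rem}

\appendix
\section{Auxiliary results}\label{app}
Throughout, $\Omega$ is a bounded domain of class $C^2$ and $\lambda\geq0$.

\begin{thm}[{\cite[Theorem 9.15 and Lemma 9.17]{GT}}]\label{cz}
For $1<p<\infty$, the map $L_\lambda:X^p\to L^p(\Omega)$ is bijective, and $\|v\|_{W^{2,p}(\Omega)}\leq C\|L_\lambda v\|_p$ for all $v\in X^p$, with $C=C(d,p,\lambda,\Omega)$.
\end{thm}

Since inversion of operators is continuous, the norm of $L_\lambda^{-1}$ is bounded for $\lambda\in[0,1]$. By uniqueness, $L_\lambda^{-1}$ does not depend on $p$. Since $W^{2,p}(\Omega)$ embeds compactly in $C^1(\overline\Omega)$ for $p>d$ \cite[Theorem 7.26]{GT}, the operator $L_\lambda^{-1}:L^\infty(\Omega)\to C^1(\overline\Omega)$ is compact.

\begin{thm}[{\cite[Theorem 9.1]{GT}}]\label{wmp}
Let $b\in L^\infty(\Omega;\R^d)$ and $z\in W^{2,d}(\Omega)\cap C(\overline\Omega)$. If $L_\lambda z+b\cdot Dz\leq0$ a.e. in $\Omega$ and $z\leq0$ on $\partial\Omega$, then $z\leq0$ in $\Omega$.
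\end{thm}

\begin{thm}[{\cite{Nirenberg}, \cite[Comments on Chapter 9]{Brezis}}]\label{gn}
For $1<q<\infty$ there is $C=C(d,q,\Omega)$ such that
\[
\|Dw\|_{2q}^2\leq C\|w\|_\infty\|w\|_{W^{2,q}(\Omega)}\qquad\text{for all }w\in W^{2,q}(\Omega)\cap L^\infty(\Omega).
\]
\end{thm}

\begin{thm}[{\cite[Corollary 11.2]{GT}}]\label{schauder}
Let $S$ be a nonempty closed convex subset of a Banach space. Every continuous map $S\to S$ with relatively compact range has a fixed point.
\end{thm}

\end{document}
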